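# Lifetime of Negative Current in Bipolar Semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The duration of the electric current flowing against an applied voltage is studied for a nonuniform semiconductor with two kinds of carriers. When the carriers have equal relaxation widths $\gamma$ and equal or vanishing diffusion coefficients, this current is proved to be impossible after $\min\{2^{-1/3}\pi,\ \gamma^{-1}\ln(1+8\gamma)\}$ transit times. The bound holds for all initial densities, all mobilities and all pair generation–recombination, and it is exact to leading order at large $\gamma$. When the widths differ, there is no universal bound. In the drift limit the maximal lifetime is then $\ln K/\max\{\gamma_1,\gamma_2\}+O(1)$, where $K$ is the initial charge of the shorter-lived carriers. Unequal diffusion coefficients are also treated.

## 1. Introduction

Space charge in a biased semiconductor can reverse the electric field in a part of the sample, and with it the current. Yukalov, Yukalova and Singh [1], extending the one-carrier analysis of [2], found sufficient conditions for such a negative current in a sample with two kinds of carriers. Their conditions concern infinitely thin layers at the initial instant. Double layers, ion implantation and numerical schemes were considered later [3–5].

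In all these works the effect is described as a fluctuation confined to times much shorter than the transit time. This description rests on numerical examples and on an approximation in which the field is frozen.

For one kind of carriers, a finite lifetime follows from the classical method of characteristics [6,7], since repulsion lowers any density below $1/t$ in suitable units. With two kinds there is no such estimate, because a neutral plasma does not repel itself and can supply carriers for a long time. The mathematical studies of two-species systems known to us, such as [8–10], concern existence, bounds and asymptotic convergence. They do not give a time after which the current has a definite sign.

The present paper determines when the negative current of a bipolar sample has a universally bounded lifetime, and how long it can last otherwise. We work with the full nonlinear equations. The main idea is to follow the voltage across the region of reversed field. Obtaining finite extinction times from differential inequalities is a standard technique [11]. The inequality for this voltage appears to be new.

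Section 2 sets up the problem, and Sec. 3 derives the inequality. The universal lifetime is obtained in Sec. 4. Sections 5 and 6 deal with unequal relaxation and unequal diffusion, and Sec. 7 discusses the results. Two constructions are given in the Appendix.

## 2. Basic Equations

We use the dimensionless variables of [1]. The sample occupies $0\le x\le1$. Time is measured in units of the transit time $\tau_0=L^2/\mu V_0$, where $L$ is the thickness, $V_0$ the voltage and $\mu$ the smaller mobility. The absolute values of the mobilities therefore satisfy $\min\{\mu_1,\mu_2\}=1$.

Let $p=4\pi\rho_1\ge0$ and $n=-4\pi\rho_2\ge0$ be the densities of holes and electrons. Then

$$
p_t+(\mu_1pE-D_1p_x)_x+\gamma_1p=\xi,\qquad
n_t-(\mu_2nE+D_2n_x)_x+\gamma_2n=\xi, \tag{1}
$$

$$
E_x=p-n,\qquad \int_0^1E\,dx=1. \tag{2}
$$

The same term $\xi$ enters both equations, since generation and recombination act on pairs. It is an arbitrary locally integrable function, which may depend on the densities or be a realization of a random process.

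Two settings are considered.

- In the *drift limit*, $D_1=D_2=0$, and nothing is assumed about the contacts unless stated.
- When $D_1,D_2>0$, the contacts are absorbing, so that $p=n=0$ at $x=0,1$.

A solution on $[0,T]$ is a pair of bounded nonnegative densities, continuous in time with values in $L^1$, which satisfies (1) and (2) in the sense of distributions. With diffusion we also require $p,n\in L^2(0,T;H_0^1)$. Thus $E$ is continuous, and Lipschitz in $x$.

Put $\sigma=\mu_1p+\mu_2n$ and $\psi=D_1p-D_2n$. The function $\psi$ vanishes at the contacts. The current $J$ of [1] is the space average of the total current density, and it is given by

$$
I(t)\equiv4\pi J(t)=\int_0^1\sigma E\,dx. \tag{3}
$$

In particular, $J\ge0$ whenever $E\ge0$ throughout the sample.

The reflection $x\to1-x$, combined with the exchange of the two kinds of carriers, preserves the equations and the current. So we may take $\gamma_2\ge\gamma_1\ge0$. Define

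$$
G(x,t)=(\gamma_2-\gamma_1)\int_x^1n\,dx',\qquad S(t)=G(0,t).
$$

Subtracting the equations (1) and integrating in $x$ gives

$$
E_t+(\sigma+\gamma_1)E+G-\psi_x=B(t),\qquad B=I+\gamma_1+\int_0^1G\,dx, \tag{4}
$$

where $B$ is fixed by the voltage condition. The term $\xi$ has cancelled. Equation (4) also shows that $E_t$ is square integrable, which justifies the chain rules used below.

Finally, the conductivity dominates the net charge:

$$
\sigma\ge p+n\ge|E_x|. \tag{5}
$$

## 3. Reversed Field

Let $M=\max E\ge1$ and $m=-\min E$, and write $y_\pm=\max\{\pm y,0\}$. For a level $0\le k<1$, let $\ell_k$ be the measure of the set $\{E\le k\}$, and put

$$
U_k=\int_0^1(k-E)_+\,dx,\qquad A_k=\ell_k(M-k)^2+(1-\ell_k)(m+k)_+^2 .
$$

The index is omitted when $k=0$. Thus $U$ is the voltage across the region of reversed field, and $U=0$ implies $J\ge0$.

To handle diffusion, we average over the levels. For $0<\kappa<1$ define

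$$
Z=\frac1\kappa\int_0^\kappa U_k\,dk=\int_0^1F(E)\,dx,\qquad F(y)=\frac1\kappa\int_0^\kappa(k-y)_+\,dk .
$$

Let $\bar\rho$ be an upper bound for $p$ and $n$, and put $\bar\sigma=(\mu_1+\mu_2)\bar\rho$.

We compute $\dot Z=\int F'(E)E_t\,dx$. Since $0\le F''\le1/\kappa$ and

$$
-E_x\psi=-D_1(p-n)^2+(D_2-D_1)n(p-n)\le|D_1-D_2|\bar\rho^2,
$$

the diffusion term contributes

$$
\int F'(E)\psi_x\,dx=-\int F''(E)E_x\psi\,dx\le\frac{|D_1-D_2|\bar\rho^2}{\kappa}.
$$

The rest of $\dot Z$ is the average over $k\in(0,\kappa)$ of $-\int_{E\le k}(E_t-\psi_x)\,dx$. With $u=E-k$ and $R=G+k\sigma$, Eq. (4) reads

$$
E_t-\psi_x=\Big(\int_0^1\sigma u\,dx-\sigma u\Big)+\gamma_1(1-E)+\Big(\int_0^1R\,dx-R\Big).
$$

The first bracket contributes $-\ell_kI_+-(1-\ell_k)I_-$, where $I_\pm=\int\sigma u_\pm\,dx$. If $\ell_k>0$, then $u$ has a zero, and (5) gives

$$
I_\pm\ge\frac12\int_0^1\big|(u_\pm^2)_x\big|\,dx\ge\frac12\max u_\pm^2 .
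$$

Hence this contribution is at most $-A_k/2$. The same is trivially true if $\ell_k=0$.

The second term contributes at most $-\gamma_1U_k$. The third contributes at most $\ell_k(S+k\bar\sigma)$, because $0\le R\le S+k\bar\sigma$. Also $\ell_k\le A_k/(1-k)^2$, because $M\ge1$. Altogether, for almost all $t$,

$$
\dot Z\le-\frac1\kappa\int_0^\kappa\left\{\left[\frac12-\frac{S+k\bar\sigma}{(1-k)^2}\right]A_k+\gamma_1U_k\right\}dk+\frac{|D_1-D_2|\bar\rho^2}{\kappa}. \tag{6}
$$

If $D_1=D_2$, we integrate (6) in time and let $\kappa\to0$. The quantities $U_k$ and $A_k$ are bounded and right-continuous in $k$. The density bound then disappears, leaving

$$
\dot U\le-\left(\tfrac12-S\right)A-\gamma_1U. \tag{7}
$$

It remains to estimate $A_k$ from below. If $U_k>0$, then $0<\ell_k<1$, and (2) gives

$$
U_k\le\ell_k(m+k),\qquad 1-k+U_k\le(1-\ell_k)(M-k). \tag{8}
$$

With $r=\ell_k/(1-\ell_k)$, this yields

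$$
A_k\ge(1-k+U_k)^2(r+r^2)+U_k^2(r^{-2}+r^{-1}).
$$

We apply the inequality $Xr+Yr^{-2}\ge3(X^2Y/4)^{1/3}$ and its counterpart $Xr^2+Yr^{-1}\ge3(XY^2/4)^{1/3}$. Using also $1-k+U_k\ge(1-k)(1+U_k)$, we obtain

$$
A_k\ge2(1-k)^2g(U_k),\qquad
g(U)=\frac{3}{2^{5/3}}\left[U^{2/3}(1+U)^{4/3}+U^{4/3}(1+U)^{2/3}\right]. \tag{9}
$$

The substitution $s^3=U/(1+U)$ gives

$$
g=\frac{3}{2^{5/3}}\,U(1+U)\left(s+\frac1s\right),\qquad
T_0\equiv\int_0^\infty\frac{dU}{g(U)}=2^{5/3}\int_0^1\frac{ds}{1+s^2}=\frac{\pi}{2^{1/3}}<2.5 . \tag{10}
$$

Convergence of this integral at infinity makes the lifetime independent of the initial state. Convergence at zero makes the reversed field vanish exactly.

## 4. Electric Current

**Theorem 1.** *Let $\gamma_1=\gamma_2=\gamma$ and $D_1=D_2\ge0$. For any mobilities, any initial densities and any $\xi$, we have $E\ge0$ and $J\ge0$ at all times*

$$
t\ge\min\left\{\frac{\pi}{2^{1/3}},\ \frac{\ln(1+8\gamma)}{\gamma}\right\}. \tag{11}
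$$

*For $\gamma=0$ the minimum means its first entry.*

*Proof.* Here $S=0$, so $U$ does not increase. Suppose that $U(T)>0$. Then $U>0$ on $[0,T]$, and (7) and (9) give $\dot U\le-g(U)$. By (10), $T<T_0$.

For the second bound, let $\gamma>0$. We first show that $e^{\gamma t}(M+m)$ does not increase on $[0,T]$. Put $W=e^{\gamma t}E-q(t)$, with $\dot q=e^{\gamma t}B$. By (4),

$$
W_t=-e^{\gamma t}\sigma E+D_1W_{xx},
$$

and $D_1W_x$ vanishes at the contacts.

Fix $t_0<T$ and let $c=\max W(\cdot,t_0)$. Since $M>0$, we have $c+q(t)>0$ for $t$ near $t_0$. For such $t$, the field is positive wherever $W>c$. Multiplying the equation by $(W-c)_+$ shows that $\int(W-c)_+^2\,dx$ cannot grow. Thus $\max W$ does not increase. Since $m>0$, the same argument shows that $\min W$ does not decrease. Consequently,

$$
e^{\gamma t}(M+m)\ge\omega\equiv e^{\gamma T}\qquad(0\le t\le T). \tag{12}
$$

Let $\lambda=\ell(1-\ell)\le1/4$. The definition of $A$ and the inequalities (8) give

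$$
A=\lambda(M+m)^2+[\ell M-(1-\ell)m]^2\ge\lambda(M+m)^2,\qquad
A\ge\frac{1-3\lambda}{\lambda^2}\,U^2\ge\frac{U^2}{4\lambda^2}.
$$

Hence $A\ge4U^2$ and $A^3\ge(M+m)^4U^2/4$. In the variables $Y=e^{\gamma t}U$ and $\tau=(1-e^{-\gamma t})/\gamma$, Eqs. (7) and (12) become

$$
\frac{dY}{d\tau}\le-\max\left\{2Y^2,\ \frac12\left(\frac{\omega^4Y^2}{4}\right)^{1/3}\right\}.
$$

Integrating with the first entry for $Y>\omega/4$ and the second for $Y<\omega/4$, we find

$$
\tau(T)<\frac2\omega+\frac6\omega .
$$

This is $e^{\gamma T}<1+8\gamma$. ∎

To test the dependence on $\gamma$, it suffices to use the classical solution describing an expanding uniform slab. Take the drift limit with $\xi=0$ and only the slower carriers, say holes. Let the slab have centre $c$, width $w$ and charge $N=\int p\,dx\propto e^{-\gamma t}$. While it lies inside the sample, the field at its centre is $h=1+N(c-\frac12)$, and

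$$
\dot c=h,\qquad\dot w=N,\qquad I=Nh,\qquad\dot h=Nh+\gamma(1-h).
$$

Given $T$ with $e^{\gamma T}<1+\gamma/8$, prescribe $c(T)=1/4$, $w(T)=1/2$ and $N(T)$ slightly above $4$. Then $h(T)<0$, and the last equation shows that $h<0$ at all earlier times. So $1/4\le c<1/2$, and

$$
w(0)=\tfrac12-N(T)(e^{\gamma T}-1)/\gamma>0 .
$$

The slab is therefore inside the sample on $[0,T]$, and $J<0$ there.

Let $T_{\max}$ be the supremum of the times at which $J<0$, taken over all solutions in the drift limit. The example and Theorem 1 show that

$$
T_{\max}=\frac{\ln\gamma+O(1)}{\gamma}\qquad(\gamma\to\infty), \tag{13}
$$

uniformly in the mobilities.

## 5. Unequal Relaxation

If electrons relax faster than holes, a neutral plasma becomes a source of positive charge. This changes the answer qualitatively.

**Theorem 2.** *Consider the drift limit with $\xi=0$, $\gamma_2>\gamma_1\ge0$, and contacts that inject no electrons. Put $K=\int n(x,0)\,dx$ and $S_0=(\gamma_2-\gamma_1)K$.*

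*(a) For any initial densities, $E\ge0$ and $J\ge0$ when*

$$
t\ge T_0+\frac{1+\max\{0,\ln2S_0\}}{\gamma_2}. \tag{14}
$$

*(b) There is a constant $C$, depending only on $\mu_i$ and $\gamma_i$, with the following property. For every sufficiently large $K$ there are smooth initial densities, with $p-n$ independent of $K$, such that*

$$
4\pi J(t)\le-10^{-3}S_0e^{-\gamma_2t}\qquad\text{for}\qquad\frac{C}{\sqrt K}\le t\le\frac{\ln K}{\gamma_2}-C. \tag{15}
$$

*Thus the maximal lifetime is $\gamma_2^{-1}\ln K+O(1)$.*

*Proof of (a).* Without injection, $S\le S_0e^{-\gamma_2t}$. After $t_0=\gamma_2^{-1}\max\{0,\ln2S_0\}$ we have $2S\le e^{-\gamma_2(t-t_0)}$, so (7) and (9) give $\dot U\le-(1-2S)g(U)$. The integral of $1-2S$ over $[t_0,t]$ is at least $t-t_0-1/\gamma_2$. Now (10) yields (14).

*Proof of (b).* We place a thin neutral layer near the left contact. Let $a=1/20$ and $b=a+w$, with $w$ small.

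Choose a smooth nondecreasing field $E_0$ of unit integral. It is to be negative on $[0,a]$, positive on $[b,1]$, and zero on a subinterval of $(a,b)$. Choose a smooth $f\ge0$ of unit integral, supported in that subinterval, and set

$$
n(x,0)=Kf,\qquad p(x,0)=Kf+E_0' .
$$

Write $j_1=\mu_1pE$ and $j_2=\mu_2nE$. We claim that, as long as $S$ exceeds a large constant $S_*$,

$$
E<0\ \text{ on }[0,a],\qquad E>0\ \text{ on }[b,1],\qquad -S<j_i<2aS\ \text{ on }[0,1]. \tag{16}
$$

Initially $j_2=0$ and $j_1=\mu_1E_0E_0'$, so (16) holds when $K$ is large.

While (16) holds, the electrons cannot leave $(a,b)$, and the solution exists by Part A of the Appendix. Moreover $S=S_0e^{-\gamma_2t}$, with $G=S$ on $[0,a]$ and $G=0$ on $[b,1]$.

Below, $o(1)$ denotes a quantity bounded by $C'(w^{1/2}+S_*^{-1/2})$, where $C'$ depends only on $\mu_i$ and $\gamma_i$. We fix $w$ and $S_*$ first, then $E_0$ and $f$, and finally take $K$ large.

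*Consequences of (16).* The two currents have the same sign, and $EE_x=j_1/\mu_1-j_2/\mu_2$. Hence $|EE_x|\le S$. Since $E$ has a zero in $(a,b)$, we get $E^2\le2S$ everywhere and $E^2\le2wS$ on $[a,b]$. Introduce

$$
\mathcal E=E\sqrt{\mu_1/S},\qquad\alpha=-\mathcal E(0,t),\qquad\beta=\mathcal E(1,t),\qquad\Phi=\int_0^a|\mathcal E|\,dx .
$$

Then $\mathcal E=o(1)$ on $[a,b]$, and the voltage condition gives $\int_b^1\mathcal E\,dx=\Phi+o(1)$.

Outside $[a,b]$ there are only holes. There $\mathcal E$ is nondecreasing and $\mathcal E\mathcal E_x=j_1/S$. This ratio lies in $[-1,0]$ on the left and in $[0,2a]$ on the right. Integrating these bounds, both directly and after multiplication by $|\mathcal E|$, and using monotonicity, we find

$$
\alpha^2\le2a+o(1),\qquad\alpha^3\le3\Phi+o(1),\qquad\Phi\le a\alpha, \tag{17}
$$

$$
\beta^3\le6a\Phi+o(1),\qquad\Phi\le\beta+o(1). \tag{18}
$$

The layer contributes at most $2wS$ to $|I|$. Therefore

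$$
\frac IS=\frac{\beta^2-\alpha^2}{2}+o(1),\qquad\frac BS=a+\frac{\beta^2-\alpha^2}{2}+o(1). \tag{19}
$$

By (17) and (18), $\beta^3\le6a^2\sqrt{2a}+o(1)$. Since $6a^2\sqrt{2a}<0.00475<0.17^3$, this gives $\beta\le0.17$.

Also $\beta\ge\alpha^3/3+o(1)$, so that

$$
\frac BS\ge a-\frac{\alpha^2}{2}+\frac{\alpha^6}{18}+o(1).
$$

On $0\le\alpha^2\le2a$ this polynomial decreases to the value $(2a)^3/18>5.5\cdot10^{-5}$. Thus, for small $w$ and large $S_*$,

$$
5\cdot10^{-5}\le B/S\le0.07 . \tag{20}
$$

*Persistence of (16).* Suppose that (16) first fails at a time when $S\ge S_*$. By continuity, the estimates above hold up to and including that time.

At a fixed point $x\le a$, Eq. (4) reads $E_t+(\sigma+\gamma_1)E=B-S<0$. At $x\ge b$ its right-hand side is $B>0$. So neither sign condition can fail.

Along a hole trajectory $\dot x=\mu_1E$, and along an electron trajectory $\dot x=-\mu_2E$, Eqs. (1) and (4) give, respectively,

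$$
\frac{d}{dt}\frac{j_1}{S}=\frac{\mu_1p}{S}\big[B-G-j_1-j_2+(\gamma_2-2\gamma_1)E\big],
$$

$$
\frac{d}{dt}\frac{j_2}{S}=\frac{\mu_2n}{S}\big[B-G-j_1-j_2-\gamma_1E\big].
$$

In both brackets the last term is $S\cdot o(1)$, and $0\le G\le S$.

- If $j_i=2aS$ at some point, the other current is nonnegative there. The bracket is at most $[0.07-0.1+o(1)]S<0$.
- If $j_i=-S$, the other current is nonpositive. The bracket is at least $[5\cdot10^{-5}+o(1)]S>0$.

In either case the density is positive, and the trajectory through that point lay in the sample at earlier times. The sign of the derivative then contradicts the fact that the bound is reached for the first time. This proves (16).

*Sign of the current.* Integrating (4) over $[0,a]$ gives

$$
\dot\Phi=\sqrt{\mu_1S}\left[a\left(1-\frac BS\right)-\frac{\alpha^2}{2}+o(1)\right].
$$

By (20), $a(1-B/S)\ge0.0465$. Whenever $\Phi\le0.009$, Eq. (17) gives $\alpha^2/2\le0.045+o(1)$, and then $\dot\Phi\ge10^{-3}\sqrt{\mu_1S}$.

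So $\Phi$ reaches $0.009$ within a time $O(K^{-1/2})$ and does not fall below that value while $S\ge S_*$. During this period $\alpha\ge\Phi/a\ge0.18$, and (19) gives

$$
\frac IS\le\frac{0.17^2-0.18^2}{2}+o(1)\le-10^{-3}.
$$

The period ends at $t=\gamma_2^{-1}\ln(S_0/S_*)$, which proves (15). ∎

## 6. Unequal Diffusion

The Einstein relation makes $D_1$ and $D_2$ different when the mobilities differ. For a given density bound, the lifetime $T_0$ survives a small difference. The density bound cannot be dropped when $\xi$ is arbitrary, the reason being the diffusion photovoltage of Dember [12].

**Theorem 3.** *Let $\gamma_1=\gamma_2$ and $D_1,D_2>0$.*

*(a) For any $T>T_0$ and $\bar\rho\ge1$ there is $\delta>0$, depending only on $T$, $\bar\rho$ and $\mu_1+\mu_2$, with the following property. If $|D_1-D_2|\le\delta$, every solution with $p,n\le\bar\rho$ has $E>0$ and $J\ge0$ for $t\ge T$.*

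*(b) If $D_1\ne D_2$, there are a smooth $\xi(x)$ and a smooth stationary solution with $J<0$.*

When $\xi=0$, the maximum principle shows that the density bound in (a) need only hold initially. Part (b) is proved in the Appendix.

*Proof of (a).* We have $|U_k-Z|\le\kappa$ for $0\le k\le\kappa$. The factor $s+1/s$ in (10) decreases with $U$. Hence, for $\kappa<1/2$,

$$
g(U_k)\ge(1-2\kappa)\,U_k\,\frac{g(Z+\kappa)}{Z+\kappa}.
$$

For small $\kappa$, Eqs. (6) and (9) now give

$$
\dot Z\le-(1-C\kappa)H(Z)+\frac{\delta\bar\rho^2}{\kappa},\qquad H(Z)=\frac{Z}{Z+\kappa}\,g(Z+\kappa),
$$

where $C$ depends only on $\bar\sigma$. The function $H$ is increasing.

Put $Z_*=\kappa^2/(7\bar\rho)$ and $\delta=\kappa^2H(Z_*)/\bar\rho^2$. Whenever $Z\ge Z_*$, we have $\dot Z\le-[1-(C+1)\kappa]H(Z)$. Therefore $Z\le Z_*$ at all times after

$$
\frac{1}{1-(C+1)\kappa}\int_{Z_*}^\infty\frac{dZ}{H(Z)}
\le\frac{1}{1-(C+1)\kappa}\left[T_0+\kappa\int_{Z_*}^\infty\frac{dZ}{Z\,g(Z+\kappa)}\right].
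$$

Since $g(U)\ge3\cdot2^{-5/3}U^{2/3}$, the last term in the bracket is $O(\kappa^{1/3}\ln(\bar\rho/\kappa))$. We choose $\kappa$ so small that the whole expression is below $T$.

Finally, suppose that $E$ has a zero. Because $|E_x|\le\bar\rho$ and $M\ge1$, we then have $U_k\ge k^2/(2\bar\rho)$. This gives $Z\ge\kappa^2/(6\bar\rho)>Z_*$. Hence $E>0$ for $t\ge T$. ∎

## 7. Discussion

The transience of the negative current, inferred in [1] from an approximation, has been examined for the nonlinear bipolar equations. In the drift limit, the lifetime is bounded independently of the initial state if and only if $\gamma_1=\gamma_2$. With diffusion and equal relaxation widths, it is bounded independently of the initial state and of $\xi$ if and only if $D_1=D_2$. Several consequences may be noted.

(i) Under the conditions of Theorem 1, no irradiation dose can prolong the effect beyond $2.5\,L^2/\mu V_0$. A negative current observed later shows that one of those conditions fails.

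(ii) For fast relaxation, Eq. (13) confirms that the effect is confined to $t\ll\tau_0$. In dimensional units the longest lifetime is, to leading order, $\tau_r\ln(\tau_0/\tau_r)$, where $\tau_r$ is the relaxation time.

(iii) With unequal widths, the restriction to $t\ll\tau_0$ is false. A dense neutral layer sustains a negative current for arbitrarily many transit times, however small the nonzero difference $\gamma_2-\gamma_1$ is. As in [1], relaxed carriers are here removed from the charge balance. A model retaining their trapped charge is a different problem.

(iv) In the drift limit, the proof of Theorem 1 uses only (3)–(5) and the voltage condition. It therefore covers any number of carrier species with a common relaxation width. It also covers bounded mobilities that depend on position or field, provided that they are not below $\mu$.

Some questions remain open. The constant $T_0$ is not claimed to be optimal. At $\gamma=0$, the solution $n=0$, $p=1/(t+t_0)$, $\mu_1=1$ has $E(0,t)<0$ until $t=\frac12-t_0$. So the best constant for the field lies between $1/2$ and $2^{-1/3}\pi$. We have not treated nonzero diffusion with the Neumann conditions used in the computations of [1]. Nor have we decided whether a bound independent of the densities holds for $D_1\ne D_2$ and $\xi=0$.

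## Appendix. Construction of Solutions

**A. The solution used in Theorem 2(b).** Suppose that the initial densities are Lipschitz, that $n$ vanishes near the contacts, and that $E(0,0)<0<E(1,0)$.

Given trial densities close to the initial ones, compute $E$ from (2) and solve the linear equations (1) along trajectories. For a short time, backward hole trajectories stay in the sample and the electrons stay away from the contacts. The resulting map preserves a bounded set of Lipschitz functions and is a contraction in the uniform norm. This gives a local solution with $E\in C^1$. Along the respective trajectories,

$$
\dot p=-\mu_1p(p-n)-\gamma_1p,\qquad\dot n=-\mu_2n(n-p)-\gamma_2n .
$$

Hence the larger of $\max p$ and $\max n$ does not increase.

The integrated form of these equations shows that the Lipschitz constant $\Lambda(t)$ of the densities obeys $\Lambda(t)\le C+C\int_0^t\Lambda\,dt'$ on bounded time intervals. It therefore remains finite. The solution continues as long as the field keeps its signs at the contacts and the electrons stay inside. Both conditions are ensured by (16).

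**B. Proof of Theorem 3(b).** By reflection, take $\Delta=D_2-D_1>0$. Write $\gamma$ for the common relaxation width, and put $\theta=(\mu_1+\mu_2)/\Delta$ and $\nu=\mu_1+\theta D_1$. For a stationary field and $y=\Delta\,n-D_1E'$, Eq. (4) becomes

$$
y'+\theta Ey=I-\nu EE'-\gamma(E-1). \tag{21}
$$

Let $\chi$ be smooth and nondecreasing on $[0,\infty)$, with $\chi(z)=z^2$ near zero and $\chi=1$ for $z\ge1$. Take

$$
E=-2+(M+2)\chi(x/d),
$$

where $d$ is small and $M=1+O(d)$ is fixed by the voltage condition. With $\eta=\exp(\theta\int_0^xE\,dx')$, define

$$
\eta y=\int_0^x\eta\,[I-\nu EE'-\gamma(E-1)]\,dx',
$$

and choose $I$ so that $y(1)=0$. Since $\eta=1+O(d)$ on $[0,d]$,

$$
I\to-\frac{3\nu}{2}\left(\int_0^1e^{\theta x}dx\right)^{-1}<0\qquad(d\to0).
$$

We check that $y+D_1E'\ge0$. On $[d,1]$ the right-hand side of (21) is a negative constant, so $y\ge0$ there. On $[0,d]$,

$$
-\int_0^x\eta EE'\,dx'=\frac{4-E^2}{2}+O(d)\,\chi(x/d).
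$$

It follows that $\eta y\ge c(x/d)^2-Cx$, with positive $c$ and $C$ independent of $d$. Thus $y\ge0$ for $x\ge Cd^2/c$. For smaller $x$ we have $y\ge-2Cx$ and $D_1E'\ge2D_1x/d^2$, which suffices when $d$ is small.

Consequently $n=(y+D_1E')/\Delta$ and $p=n+E'$ are smooth, nonnegative and zero at the contacts. Define $\xi$ by the electron equation in (1). The hole equation then follows by differentiating (21). Integrating (21) shows that $I$ is the current (3). ∎
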